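\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{thmF}{Theorem F}
\newtheorem*{thmG}{Theorem G}
\newtheorem*{thmH}{Theorem H}

\newcommand{\RR}{\mathbb R}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\So}{\mathring{\Sigma}}
\newcommand{\LL}{\mathcal L}
\newcommand{\BGI}{BG$_{\rm I}$}
\newcommand{\BGII}{BG$_{\rm II}$}
\newcommand{\sub}[2]{\par\bigskip\noindent #1\ {\bf #2}\ }

\title{\bf Greedy contractions and the geometric invariants of group actions on CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

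Let $\rho$ be an isometric action of a group $G$ of type $F_n$ on a proper
CAT(0) space $M$. In [\BGII], Bieri and Geoghegan study the set
$\Sigma^n(\rho)\subseteq\partial M$ of endpoints over which $\rho$ is
controlled $(n-1)$-connected, or $CC^{n-1}$. Their central result is a dynamical
criterion, Theorem E. We give a short, self-contained proof of it, and the same
construction gives its principal consequences. We keep their lettering.
\begin{itemize}
\item The closure of the orbit $Ge$ lies in $\Sigma^n(\rho)$ exactly when there
is a finitary contraction towards $e$ (Theorem E).
\item $\Sigma^n(\rho)$ is all of $\partial M$ exactly when $\rho$ is uniformly
$CC^{n-1}$ over $M$ (Theorem H). We need no assumption on extending geodesics.
\item Containment of a closed invariant set in $\Sigma^n(\rho)$ is stable under
perturbation (Theorems F and G).
\end{itemize}

The original proofs rest on a calculus of sheaves of maps developed in [\BGI].
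Sheaves are composed, homotoped and embedded in homotopically closed ones, and
they are measured by vertex shifts and defects. Separate CAT(0) estimates then
take the argument from an endpoint to its orbit closure, to Tits-nearby
endpoints, and to points of $M$.

We use none of this apparatus. We fix a finite list of fillings for each sphere
in a $G$-complex $X$. Given \emph{any} continuous function $u:X\to\RR$, we build
a self-map of $X$ cell by cell, always taking the listed filling that is highest
for $u$. On a finite subcomplex this greedy rule has finitely many possible
outcomes, so the functions for which it moves a fundamental domain upwards form
an open set $U$. Busemann functions of nearby endpoints, those of nearby
actions, and distance functions from remote points of $M$ all give members of
$U$ by continuity alone. Thus a single construction, Proposition 4.1, serves
for all four theorems.

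Several ideas are inherited. The equivariant prototype of Theorem E is the
$\Sigma$-criterion of [BNS 87], [BR 88] and [Re 88]. From [\BGI] and [\BGII],
published together as [BG 03], we take finitary maps, the induction that
alternates between contractions and lags, the use of compactness to obtain
finite lists, and the idea of choosing afresh from the old lists when the
action is perturbed. The argument of \S3.2 is that of [\BGII, \S13.2]. Choosing
a best extension is implicit in their shifts and defects; our point is that
the rule can be used directly, for all functions at once, without measuring
anything. Our lists resemble the ``volleys'' of the homological theory in
[BG 16] and [BG 17], where orbit closures are also reached through limits of
translates, as in \S5.1.

\section{Outline, Main Results and Examples}

\sub{1.1}{The setting.}
Throughout, $n\ge0$ and $X$ is an $(n-1)$-connected free $G$-CW-complex of
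dimension at most $n$ with $G\backslash X$ finite.\footnote{This is the complex
called $X^n$ in [\BGII]. Our proofs apply to each such complex, so we never use
the fact that the invariants are independent of $X$. They are independent of $h$
because any two control functions are a bounded distance apart.} A
\emph{control function}, that is, a $G$-map $h:X\to M$, is fixed.

The compact space $\hat M=M\cup\partial M$ carries the cone topology. Choose
$o\in M$. For $a\in M$ put $\beta_a=d(a,o)-d(a,\cdot)$. For $e\in\partial M$ let
$\beta_e$ be the Busemann function that vanishes at $o$ and increases towards
$e$. We write
\[
u_z:=\beta_z h:X\to\RR\qquad(z\in\hat M).
\]
Let $X_{(e,s)}$ and $X_{(a,r)}$ be the largest subcomplexes that $h$ maps into
the horoball $\{\beta_e\ge s\}$ and the closed ball $B_r(a)$, respectively.

The action is \emph{$CC^{n-1}$ over $e$} if there are numbers $\lambda(s)\ge0$,
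with $s-\lambda(s)\to\infty$ as $s\to\infty$, such that for $-1\le p<n$ all maps
$S^p\to X_{(e,s)}$ extend to maps $B^{p+1}\to X_{(e,s-\lambda(s))}$. These
endpoints form $\Sigma^n(\rho)$, and
\[
\So^n(\rho):=\{e\in\partial M\mid \cl(Ge)\subseteq\Sigma^n(\rho)\}.
\]
The clause $s-\lambda(s)\to\infty$ is not written out in [\BGII, \S10.2],
although the interpretation of $p=-1$ given there presupposes it. It is explicit
in [Sch 02], [Jo 13] and [BG 17], and Theorem E is false without it; see
\S1.5(A). It is in force throughout this paper.

\sub{1.2}{The dynamical criterion.}
For a cellular map $\phi:Y\to X$ between $G$-CW-complexes put
$\phi^g=g^{-1}\phi g$. A set of such maps is \emph{finitary} if it is closed
under all these conjugations and its members have only finitely many
restrictions to each cell. A map is \emph{finitary} if it belongs to a finitary
set.\footnote{This is the notion of [\BGI, \S2.6]: both definitions say that the
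conjugates of $\phi$ have finitely many restrictions to each finite subcomplex.}
A cellular map $\phi:X\to X$ is a \emph{contraction towards $e$} if
$u_e\phi\ge u_e+\varepsilon$ for some constant $\varepsilon>0$.

\begin{thmE}
An endpoint $e$ lies in $\So^n(\rho)$ if and only if there is a finitary
contraction $X\to X$ towards $e$.
\end{thmE}

Over a closed invariant subset of $\Sigma^n(\rho)$ the contractions can be taken
from one finitary set, with $\varepsilon=1$, and $\lambda(s)$ can be taken to be
one constant. See Theorem 4.2.

\sub{1.3}{The boundary criterion.}
The action is \emph{uniformly $CC^{n-1}$ over $M$} if for each $r\ge0$ there is
$\lambda\ge0$ such that, for all $a\in M$ and $-1\le p<n$, all maps
$S^p\to X_{(a,r)}$ extend to maps $B^{p+1}\to X_{(a,r+\lambda)}$.

\begin{thmH}
$\Sigma^n(\rho)=\partial M$ if and only if $\rho$ is uniformly $CC^{n-1}$ over
$M$.
\end{thmH}

In [\BGII], $M$ is assumed here to be almost geodesically complete. Both
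conditions force cocompactness, so that assumption can be removed by a later
theorem of Geoghegan and Ontaneda [GO 07]. Our proof uses neither the assumption
nor that theorem.

\sub{1.4}{Openness.}
Spaces of isometries and of homomorphisms have the compact-open topology. Write
$\Isom(M,E)$ for the group of isometries preserving $E\subseteq\partial M$.

\begin{thmF}
For each $\rho$, the set $\So^n(\rho)$ is open in the Tits distance topology.
\end{thmF}

\begin{thmG}
Let $E\subseteq\partial M$ be closed. The actions $\rho$ with
$E\subseteq\Sigma^n(\rho)$ form an open subset of $\Hom(G,\Isom(M,E))$.
\end{thmG}

Theorem F of [\BGII] asserts more, namely openness jointly in $(\rho,e)$. That
assertion is false; see \S1.5(B). Proposition 5.1 is a joint statement which
does hold. Theorems G and H together show that being uniformly $CC^{n-1}$ is an
open condition on $\rho$, which is the main theorem of [\BGI].

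\sub{1.5}{Examples.}
These explain the form of our statements and are not used in the proofs. In
both, $n=1$.

\medskip\noindent
A) {\bf The clause $s-\lambda(s)\to\infty$.} Let $G$ be free on $x,y$, with
Cayley tree $X$. Let $T_1$ be $X$ with $x$-edges of length $2$ and $y$-edges of
length $1$, and let $T_2$ be $X$ with these lengths exchanged. Take
$M=T_1\times T_2$, with $h$ the diagonal map. A pair of ends $\xi,\eta$ of $X$
determines, continuously, an endpoint $[\xi,\eta]$ with Busemann function
$(\beta_\xi+\beta_\eta)/\sqrt2$. The function $u_{[\xi,\eta]}$ increases
towards $\xi$ on $x$-edges and towards $\eta$ on $y$-edges, by at least
$1/\sqrt2$ on each edge.

Let $e=[x^\infty,y^\infty]$, and let $\ell$ be the line joining these two ends.
Then $u_e$ increases towards $\ell$, and along $\ell$ it increases away from the
vertex $1$. So $X_{(e,s)}$ is always non-empty, and it is connected for
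$s\le u_e(1)$. At a point $[\xi,\eta]$ of $\cl(Ge)-Ge$, either $\xi=\eta$ or all
edges of the line from $\xi$ to $\eta$ have the same label. In both cases the
function increases towards a single end on all edges, so its superlevel sets are
non-empty and connected. Without the clause, therefore, $e$ would lie in
$\So^1(\rho)$. But a finitary map $\phi$ moves points of $X$ a bounded distance,
so $\phi(\ell)$ contains $1$. Since $u_e\ge u_e(1)$ on $\ell$, the map $\phi$ is
not a contraction towards $e$.

\medskip\noindent
B) {\bf Joint openness.} Let the generator of $G=\mathbb Z$ act on
$\mathbb H^2$ as a hyperbolic isometry with axis $X$, and let $e$ be an endpoint
of the axis. Then $e$ is fixed and each $X_{(e,s)}$ is a ray, so
$e\in\So^1(\rho)$. Conjugating by small rotations gives actions $\tau$
arbitrarily near $\rho$ whose axes do not end at $e$. Then $\beta_e$ is bounded
above on each $\tau$-orbit, so $e\notin\Sigma^1(\tau)$.

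\section{Technicalities on Heights and Fillings}

\sub{2.1}{Heights.}
A \emph{height} is a continuous function $u:X\to\RR$. The set of heights has the
topology of uniform convergence on compact sets. If $f$ maps a non-empty compact
space into $X$, put $u[f]:=\min uf$. This depends continuously on $u$.

We use the standard fact that $z\mapsto\beta_z$ is continuous on $\hat M$ for
uniform convergence on bounded sets [BrHa 99, II.8.13]. In particular each
$\beta_z$ is $1$-Lipschitz and concave, since this is so for $z\in M$.
Similarly,
\begin{equation}\tag{2.1}
u_z\text{ depends continuously on }z\in\hat M,\quad\text{and}\quad
u_zg-u_{g^{-1}z}\text{ is constant for }g\in G.
\end{equation}
Fix a finite subcomplex $K$ with $GK=X$, and put $\delta=\diam h(K)$.

\sub{2.2}{Spheres and lags.}
For $0\le p<n$, a \emph{$p$-sphere} is a map $f:S^p\to X^p$, and a
\emph{filling} of $f$ is an extension $F:B^{p+1}\to X^{p+1}$. Every sphere has a
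filling. We call $\lambda>0$ a \emph{lag for $u$ in dimension $p$} if every
$p$-sphere $f$ has a filling $F$ with
\[
u[F]>u[f]-\lambda.
\]

By cellular approximation, the definitions in \S1 need only be tested on spheres
and fillings in this sense (and, for $p=-1$, on vertices). Moreover
$\{u_e\ge s+\delta\}\subseteq X_{(e,s)}$ and
$h^{-1}B_r(a)\subseteq X_{(a,r+\delta)}$, because each point lies in a translate
of $K$. Hence $e\in\Sigma^n(\rho)$ implies:
\begin{itemize}
\item[(a)] $u_e$ is unbounded above on $X^0$;
\item[(b)] for each $t$, every sphere $f$ with $u_e[f]$ sufficiently large has a
filling $F$ with $u_e[F]\ge t$.
\end{itemize}
Conversely, if (a) holds and $u_e$ has a lag in each dimension $p<n$, then
$e\in\Sigma^n(\rho)$, with $\lambda(s)$ constant.

\sub{2.3}{Lists.}
A \emph{system of lists} assigns to each sphere $f$ a finite non-empty set
$\LL(f)$ of fillings, with $\LL(gf)=g\LL(f)$. Since $G$ acts freely on spheres,
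the lists can be prescribed at will on one sphere in each orbit. We identify the
cells $\sigma$ of a free $G$-CW-complex with equivariantly chosen characteristic
maps, and write $\partial\sigma$ for the attaching maps.

\begin{lem}
Let $Y$ be a free $G$-CW-complex of dimension at most $n$, let $Y'\supseteq Y^0$
be a $G$-subcomplex, and let $\Phi'$ be a finitary set of maps $Y'\to X$. Let
$\Phi$ consist of all extensions $\phi:Y\to X$ of members of $\Phi'$ such that
$\phi\sigma\in\LL(\phi\,\partial\sigma)$ for each cell $\sigma$ outside $Y'$.
Then $\Phi$ is finitary, and every member of $\Phi'$ extends to a member of
$\Phi$.
\end{lem}

\begin{proof}
Extensions are built skeleton by skeleton, with a free choice from the list at
each cell. The lists are equivariant, so $\Phi$ is closed under conjugation. The
image of $\partial\sigma$ meets finitely many cells, all of lower dimension. By
induction there are finitely many possibilities for $\phi\,\partial\sigma$, and
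hence for $\phi\sigma$.
\end{proof}

\section{From Contractions to Lags}

In this section $0\le k\le n$, and $\Phi$ is a finitary set of maps
$X^k\to X^k$.

\sub{3.1}{Bounded homotopies.}
Put $q=\min(k,n-1)$.

\begin{lem}
There is $C>0$, depending only on $\Phi$, such that for each $\phi\in\Phi$ we
have $d(h\phi,h)<C$ on $X^k$, and there is a cellular homotopy
$H:X^q\times I\to X$ from the inclusion to $\phi|X^q$ with
$d(hH(x,t),h(x))<C$ for all $x$ and $t$.
\end{lem}

\begin{proof}
Apply Lemma 2.1, with any system of lists, to $Y=X^q\times I$ and
$Y'=X^q\times\{0,1\}$. This gives a finitary set of homotopies containing one
from the inclusion to each $\phi|X^q$. Together, $K$ and all the sets
$\phi(K^k)$ and $H(K^q\times I)$ are finitely many compact sets. Take $C$ larger
than the diameter of the $h$-image of their union. The inequalities then hold
for $x\in K$, and by conjugation for all $x$.
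\end{proof}

\sub{3.2}{Raising a sphere.}
The ceiling $T$ in the next statement will be finite only in the proof of
Theorem H.

\begin{prop}
Let $u=u_z$ with $z\in\hat M$. Suppose that $\phi\in\Phi$ satisfies
$u\phi\ge\min(u+\varepsilon,T)$ on $X^k$, where $\varepsilon>0$ and
$T\in\RR\cup\{\infty\}$. Then every $p$-sphere $f$ with $p<k$ has a filling $F$
with
\[
u[F]>\min(u[f],T)-C.
\]
If $z\in\Sigma^n(\rho)$, $T=\infty$ and $k<n$, this also holds for $p=k$.
\end{prop}

\begin{proof}
Put $t=\min(u[f],T)$. By induction,
\begin{equation}\tag{3.1}
u\phi^m\ge\min(u+m\varepsilon,T)\qquad(m\ge0),
\end{equation}
so $u[\phi^mf]\ge t$ for all $m$. The homotopy of Lemma 3.1 carries $\phi^mf$ to
$\phi^{m+1}f$ within $X^{p+1}\cap\{u>t-C\}$. By concatenation, $f$ is homotopic
in this set to every $\phi^mf$. It is therefore enough to fill one of the
spheres $\phi^mf$ within $\{u\ge t\}$.

If $p<k$, take any filling $F_0$ of $f$. By (3.1), $\phi^mF_0$ serves for large
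$m$. In the remaining case $u[\phi^mf]\to\infty$, and \S2.2(b) supplies the
filling.
\end{proof}

\section{From Lags to Contractions}

In this section $E$ is a closed $G$-invariant subset of $\Sigma^n(\rho)$; here
``closed'' means closed in $\partial M$, so $E$ is compact.

\sub{4.1}{The greedy construction.}

\begin{prop}
Let $0\le k\le n$, and suppose that one number $\lambda>0$ is a lag for all
$u_e$, $e\in E$, in all dimensions $p<k$. Then there are a finitary set $\Phi$
of maps $X^k\to X^k$ and an open set $U$ of heights such that:
\begin{itemize}
\item[\rm(i)] $U$ contains $u_e$ for each $e\in E$, and is closed under adding
constants;
\item[\rm(ii)] for every height $u$ there is $\phi\in\Phi$ such that
$u\phi>u+1$ on $gK^k$ for all $g\in G$ with $ug\in U$.
\end{itemize}
In particular, for each $e\in E$ some $\phi\in\Phi$ satisfies $u_e\phi>u_e+1$ on
all of $X^k$.
\end{prop}

\begin{proof}
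Put $N=k\lambda+\delta+1$. For a vertex $v$, the open sets
\[
\{e\mid u_e(w)>u_e(v)+N\},\qquad w\in X^0,
\]
cover $E$, by \S2.2(a). For a $p$-sphere $f$ with $p<k$, the open sets
\[
\{e\mid u_e[F]>u_e[f]-\lambda\},\qquad F\text{ a filling of }f,
\]
cover $E$, by hypothesis. Choose finite non-empty lists $\LL(v)$ of vertices and
$\LL(f)$ of fillings which index subcovers. Do this for one $v$ or $f$ in each
orbit, and translate. The translated lists still index covers, by (2.1) and the
invariance of $E$. Let $\Phi$ be the set of all maps $\phi:X^k\to X^k$ with
$\phi(v)\in\LL(v)$ at vertices and $\phi\sigma\in\LL(\phi\,\partial\sigma)$ at
the other cells. By Lemma 2.1 with $Y'=X^0$, it is finitary.

Call $\phi\in\Phi$ \emph{$u$-greedy} on a subcomplex if, at each cell of that
subcomplex, the member it takes from the list maximizes $u(w)$ or $u[F]$ over
that list. Define
\[
U:=\{u\mid \text{every $\phi\in\Phi$ which is $u$-greedy on $K^k$ satisfies
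$u\phi>u+1$ on $K^k$}\}.
\]
For fixed $\phi$, failing to be $u$-greedy on $K^k$ is an open condition on $u$,
and so is the inequality $u\phi>u+1$ on $K^k$. Both depend only on $\phi|K^k$,
for which there are finitely many possibilities. So $U$ is a finite intersection
of open sets.

(i) Adding a constant to $u$ affects neither condition. Let $e\in E$, let $\phi$
be $u_e$-greedy on $K^k$, and put $t=\max_Ku_e$. Since $u_e\ge t-\delta$ on $K$,
we have $u_e\phi>t+1+k\lambda$ on $K^0$. At each higher cell $\sigma$ of $K^k$
the greedy choice gives $u_e[\phi\sigma]>u_e[\phi\,\partial\sigma]-\lambda$. By
induction, $u_e\phi>t+1+(k-p)\lambda$ on $K^p$. Taking $p=k$ shows $u_e\in U$.

(ii) Choose $\phi\in\Phi$, skeleton by skeleton, to be $u$-greedy on all of
$X^k$. The lists are equivariant, so $\phi^g$ is $ug$-greedy. If $ug\in U$, it
follows that $u\phi g=(ug)\phi^g>ug+1$ on $K^k$, as required.

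The last assertion follows because $u_eg\in U$ for all $g$, by (i) and (2.1).
\end{proof}

\sub{4.2}{The induction.}
The following takes the place of Theorems 14.4 and 14.5 of [\BGII], the open set
$U$ replacing their inequality between shift and defect.

\begin{thm}
There are a finitary set $\Phi$ of maps $X\to X$ and an open set $U$ of heights
satisfying the conclusions of Proposition 4.1 with $k=n$. Moreover, one number
is a lag for all $u_e$, $e\in E$, in all dimensions $p<n$.
\end{thm}

\begin{proof}
The hypothesis of Proposition 4.1 is empty for $k=0$. Suppose it holds for some
$k<n$. We obtain a finitary set of maps $X^k\to X^k$ containing, for each
$e\in E$, a map with $u_e\phi>u_e+1$. By Proposition 3.2, the constant $C$ of
this set is a lag for all these $u_e$ in all dimensions $p\le k$. This is the
hypothesis for $k+1$. So it holds for $k=n$.
\end{proof}

\section{Proofs of Theorems E--H}

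\sub{5.1}{The dynamical criterion.}

\begin{proof}[Proof of Theorem E]
If $e\in\So^n(\rho)$, then Theorem 4.2 with $E=\cl(Ge)$ provides a finitary
contraction towards $e$.

Conversely, let $\phi$ be finitary with $u_e\phi\ge u_e+\varepsilon$, and let
$e'\in\cl(Ge)$. Write $e'=\lim e_i$ with $e_i=g_i^{-1}e$. By (2.1),
\[
u_{e_i}\phi^{g_i}\ge u_{e_i}+\varepsilon.
\]
The maps $\phi^{g_i}$ have finitely many restrictions to each cell. By
Tychonoff's theorem, a subnet is eventually constant on each cell. Its limit
$\phi'$ is a cellular map which agrees on each cell with a conjugate of $\phi$.
The same is then true of the conjugates of $\phi'$, so $\phi'$ is finitary. In
the limit, $u_{e'}\phi'\ge u_{e'}+\varepsilon$. Iterating $\phi'$ shows that
$u_{e'}$ is unbounded above on $X^0$, and Proposition 3.2 with $k=n$ and
$T=\infty$ gives it a lag in all dimensions $p<n$. Hence
$e'\in\Sigma^n(\rho)$.
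\end{proof}

\sub{5.2}{Openness.}
Theorems F and G both come from the following.

\begin{prop}
Let $E\subseteq\Sigma^n(\rho)$ be closed in $\partial M$ and $\rho$-invariant.
There are open sets $V\ni\rho$ in $\Hom(G,\Isom(M))$ and $W\supseteq E$ in
$\partial M$ such that $e\in\So^n(\tau)$ whenever $\tau\in V$ and
$\tau(G)e\subseteq W$.
\end{prop}

\begin{proof}
Fix a representative of each orbit of cells. For an action $\tau$ define a
control function $h_\tau$, skeleton by skeleton: send the representative
vertices to $o$, extend over each higher representative cell by coning its
boundary geodesically to $o$, and translate by $\tau$. Since the metric is
convex, coning does not increase the uniform distance between two maps. By
induction on dimension, $h_\tau$ depends continuously on $\tau$, uniformly on
each cell. Thus the height $\beta_eh_\tau$ depends continuously on $(\tau,e)$.

Take $\Phi$ and $U$ from Theorem 4.2, with $h=h_\rho$. Since $E$ is compact,
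there are open sets $V\ni\rho$ and $W\supseteq E$ with $\beta_eh_\tau\in U$ for
all $(\tau,e)\in V\times W$. Suppose $\tau\in V$ and $\tau(G)e\subseteq W$, and
put $u=\beta_eh_\tau$. By (2.1) for $\tau$, we have $ug\in U$ for all $g$. So
some $\phi\in\Phi$ satisfies $u\phi>u+1$ on $X$, and Theorem E applies to
$\tau$.
\end{proof}

\begin{proof}[Proof of Theorem G]
If $\tau\in V$ preserves $E$, then $\tau(G)e\subseteq W$ for every $e\in E$.
\end{proof}

\begin{proof}[Proof of Theorem F]
Let $e\in\So^n(\rho)$, and take $W$ as above for $E=\cl(Ge)$. The angular metric
$\angle$ on $\partial M$ is invariant under isometries and lower semicontinuous
in the cone topology [BrHa 99, II.9.5]. So it has a lower bound $\theta>0$ on
the compact set $E\times(\partial M-W)$. If $\angle(e,e')<\theta$, then
$Ge'\subseteq W$, and hence $e'\in\So^n(\rho)$. This suffices, since the Tits
distance is the length metric of $\angle$ and so is at least $\angle$.
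\end{proof}

\sub{5.3}{The boundary criterion.}

\begin{proof}[Proof of Theorem H]
Suppose $\Sigma^n(\rho)=\partial M$. Take $\Phi$ and $U$ from Theorem 4.2 with
$E=\partial M$, and $C$ from Lemma 3.1. The set $\{z\in\hat M\mid u_z\notin U\}$
is compact and misses $\partial M$. Choose a ball $B_R(o)$ containing both this
set and $h(K)$.

Let $a\in M$, and choose $\phi\in\Phi$ for the height $u=u_a$ as in Proposition
4.1(ii). Let $x\in gK$. If $ug\in U$, then $u\phi(x)>u(x)+1$. Otherwise
$g^{-1}a\in B_R(o)$ by (2.1), so $d(a,h(x))\le2R$ and $d(a,h\phi(x))<2R+C$. Thus
\[
u\phi\ge\min(u+1,T),\qquad\text{where }T=d(a,o)-2R-C.
\]
By (3.1), some vertex lies over $B_{2R+C}(a)$. By Proposition 3.2, every sphere
over $B_r(a)$ has a filling over $B_{r+2R+2C}(a)$. So $\rho$ is uniformly
$CC^{n-1}$, and $\lambda=2R+2C+\delta$ serves for all $a$ and $r$.

The converse is a lifting argument of the classical Vietoris kind; compare
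[Sm 57]. Suppose $\rho$ is uniformly $CC^{n-1}$. Choose successively
$r_0\le r_1\le\dots\le r_n$ such that, for all $a\in M$, the ball $B_{r_0}(a)$
meets $h(X^0)$, and for $1\le j\le n$ every map
$S^{j-1}\to h^{-1}B_{r_{j-1}+1}(a)$ extends to a map
$B^j\to h^{-1}B_{r_j-1}(a)$. Let $e\in\partial M$. By the choice of $r_0$, the
height $u_e$ is unbounded above on $X^0$.

Let $f$ be a $p$-sphere. Horoballs are convex, so $hf$ extends to a map
$D:B^{p+1}\to\{\beta_e\ge u_e[f]\}$. Triangulate $B^{p+1}$ so that the $D$-image
of each simplex has diameter at most $1$. We extend $f$ to $F:B^{p+1}\to X$ so
that $d(hF,D)\le r_j$ on the $j$-skeleton. On $S^p$ this distance is zero, and
at interior vertices we use the choice of $r_0$. For a $j$-simplex $\Delta$ not
in $S^p$, with $j\ge1$, pick $a\in D(\Delta)$. Then $F(\partial\Delta)$ lies
over $B_{r_{j-1}+1}(a)$, so $F$ extends across $\Delta$ over $B_{r_j-1}(a)$, and
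$d(hF,D)\le r_j$ on $\Delta$. The resulting map satisfies
$u_e[F]\ge u_e[f]-r_n$. By \S2.2, $\rho$ is $CC^{n-1}$ over $e$, with
$\lambda(s)=r_n+\delta$.
\end{proof}

\end{document}
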